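# The sign of a Green's function is decided at the four corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a disconjugate operator of order $n$ with sign-regular separated boundary conditions. We determine all real $\lambda$ for which the Green's function of $L-\lambda w$ is nonnegative, and all for which it is nonpositive. Both sets are intervals. Their endpoints are eigenvalues of the given problem and of four problems attached to the corners of the square. In particular, the necessary condition of Cabada and Saavedra for the anti-maximum principle is sufficient in every order. The theorem also covers Robin-type conditions and resonant problems. It follows from a result on resolvents of kernels that are totally positive of order two or three.

## 1. Introduction

### 1.1 Known results

Cabada and Saavedra [7] study the Green's function $g_M$ of
$$T_n[M]u=u^{(n)}+p_1u^{(n-1)}+\dots+(p_n+M)u$$
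on $[a,b]$, with the conditions
$$u^{(\sigma_1)}(a)=\dots=u^{(\sigma_k)}(a)=0,\qquad u^{(\varepsilon_1)}(b)=\dots=u^{(\varepsilon_{n-k})}(b)=0, \tag{1}$$
where the indices increase. They make two assumptions.

* $(T_d)$: for some $\bar M$ one has $T_n[\bar M]=v_1\cdots v_nT_n$, where $v_j>0$, $T_0u=u$ and $T_ju=(T_{j-1}u/v_j)'$. Moreover, (1) implies $T_{\sigma_i}u(a)=0$ and $T_{\varepsilon_i}u(b)=0$.
* $(N_a)$: a counting condition on the indices, which they show is equivalent to invertibility of $T_n[\bar M]$.

Their main theorem (Theorem 7.1 in the arXiv numbering) gives the exact interval of $M$ on which $g_M$ has the sign $(-1)^{n-k}$. For the opposite sign, which is the uniform anti-maximum principle, they obtain only a necessary condition (Theorem 8.1). They note that it would be sufficient if one could show that a sign change must begin on the boundary of the square. They verify this for one fourth-order example, and in [6] for a class of simply supported beams, extending [3].

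The related results known to me do not close this gap.

* Cabada, López-Somoza and Yousfi [5] extend the main theorem of [7] to derivatives of the Green's function of $u^{(n)}+Mu$.
* Cabada and López-Somoza [4] treat $u^{(n)}+pu^{(n-2)}+Mu$, with $n$ even and constant $p\le0$, under periodic or Neumann conditions.
* Labovskiy [13] finds the exact positivity interval for functional differential equations with $(k,n-k)$ conditions.
* Elias [8] and Almenar and Jódar [1] give further conditions for the sign of Green's functions.
* General uniform anti-maximum principles [2, 10] give a one-sided neighbourhood of the first eigenvalue, but not its exact length.

### 1.2 The main theorem

Let $1\le k\le n-1$ and $m=n-k$. Let $r_1,\dots,r_{n-1},w$ be positive and continuous on $[a,b]$. Put
$$u^{[0]}=u,\qquad u^{[j]}=(u^{[j-1]})'/r_j,\qquad \mathbf u=(u^{[0]},\dots,u^{[n-1]})^T,\qquad Lu=(-1)^m(u^{[n-1]})'.$$
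With $S=\operatorname{diag}(1,-1,1,\dots)$, consider
$$Lu-\lambda wu=f,\qquad \mathbf u(a)\in W_a:=\ker AS,\qquad \mathbf u(b)\in W_b:=\ker B. \tag{2}$$
We assume that the conditions are **sign-regular**: the $k\times n$ matrix $A$ and the $m\times n$ matrix $B$ have full rank and nonnegative maximal minors. We do not assume that $L$ is invertible.

If $\lambda$ is not an eigenvalue, let $G_\lambda$ be the Green's function. Let $\mathcal P$ and $\mathcal N$ be the sets of real non-eigenvalues with $G_\lambda\ge0$ and $G_\lambda\le0$, respectively.

Let $e_0,\dots,e_{n-1}$ be the standard basis. For $c\in\{a,b\}$, let $\alpha_c$ be the first coordinate that does not vanish identically on $W_c$. Let $\omega_c$ be the largest $j$ with $e_j\notin W_c$; this is the highest order occurring in the conditions at $c$. Then
$$\operatorname{span}\{e_j:j>\omega_c\}\subset W_c\subset\operatorname{span}\{e_j:j\ge\alpha_c\}. \tag{3}$$
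The equality $\alpha_c=\omega_c$ would force $W_c$ to be one of these two spans, contradicting the definitions. So either $\alpha_c<\omega_c$ or $\alpha_c=\omega_c+1$. In the second case the conditions are $u^{[0]}(c)=\dots=u^{[\omega_c]}(c)=0$, and we call $c$ **clamped**.

For $c,d\in\{a,b\}$, the **corner problem** $(c,d)$ is obtained from (2) in two steps:

1. relax the conditions at $d$, replacing $W_d$ by $W_d+\mathbb Re_{\omega_d}$;
2. add the condition $u^{[\alpha_c]}(c)=0$.

There is one exception: if $c$ is clamped, $(c,c)$ means problem (2) itself. All other corners are called **proper**. For the conditions (1), these are the auxiliary problems introduced in [7]. Define

* $\lambda_1$: the least nonnegative eigenvalue of (2);
* $\lambda_+$: the least nonnegative number that is an eigenvalue of $(a,a)$ or $(b,b)$;
* $\lambda_-$: the greatest nonpositive number that is an eigenvalue of $(a,b)$ or $(b,a)$.

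We put $\lambda_\pm=\pm\infty$ if there is no such number. Infinite endpoints are omitted from intervals.

**Theorem 1.** *For every sign-regular problem* (2),
$$\mathcal P=[\lambda_-,\lambda_1),\qquad \mathcal N=(\lambda_1,\lambda_+].$$
*If $\lambda_1>0$, the following also hold.*

(a) *$\mathcal N\ne\emptyset$ if and only if neither endpoint is clamped.*

(b) *For $\lambda\in\mathcal P\cup\mathcal N$, $G_\lambda$ has no zero in $(a,b)^2$. If $f\ge0$ is continuous and $f\not\equiv0$, the solution of* (2) *has no zero in $(a,b)$, and $u^{[\alpha_c]}(c)\ne0$ for $c=a,b$.*

(c) *Let $h_{d,\lambda}$ solve $Lh=\lambda wh$ with $\mathbf h(d)\in e_{\omega_d}+W_d$ and the original conditions at the other end. For $\lambda_-\le\lambda<0$,*
$$\inf_{(a,b)^2}\frac{G_\lambda}{G_0}=\min\left\{\frac{h_{b,\lambda}^{[\alpha_a]}(a)}{h_{b,0}^{[\alpha_a]}(a)},\ \frac{h_{a,\lambda}^{[\alpha_b]}(b)}{h_{a,0}^{[\alpha_b]}(b)}\right\}.$$

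The main new point is the formula for $\mathcal N$, which settles the question left in [7]; see Corollary 9. The formula for $\mathcal P$ extends the main theorem of [7] from (1) to all sign-regular conditions and removes $(N_a)$. Part (c) makes that theorem quantitative, with the best constant.

### 1.3 The kernel theorem

A kernel $K$ on $X\times X$, with $X\subset\mathbb R$, is $TP_p$ if all determinants $\det[K(t_i,s_j)]$ of order at most $p$ with increasing arguments are nonnegative. Given a finite measure $\mu$, write $Ky=\int K(\cdot,\xi)y(\xi)\,d\mu(\xi)$, and let $\rho(K)$ be the spectral radius. For $K>0$ put
$$K^{t,s}(x,\xi)=K(x,\xi)-\frac{K(x,s)K(t,\xi)}{K(t,s)}.$$

**Theorem 2.** *Let $X$ be compact, with $a=\min X$ and $b=\max X$. Let $\mu\neq0$ be a finite positive Borel measure on $X$. Let $K>0$ be continuous and $TP_2$, and let $R_\lambda$ be the kernel of $(I-\lambda K)^{-1}K$. Put*
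$$\Lambda_1=\frac1{\rho(K)},\qquad \Lambda_+=\frac1{\max\{\rho(K^{a,a}),\rho(K^{b,b})\}},\qquad \Lambda_-=\frac{-1}{\max\{\rho(K^{a,b}),\rho(K^{b,a})\}}.$$

(i) *For $\lambda>0$, $R_\lambda$ exists and is nonpositive if and only if $\Lambda_1<\lambda\le\Lambda_+$.*

(ii) *If $K$ is $TP_3$ and $\lambda<0$, then $R_\lambda$ exists and is nonnegative if and only if $\lambda\ge\Lambda_-$.*

No symmetry is assumed, and finite $X$ gives a theorem on matrices. In (ii), $TP_3$ cannot be weakened to $TP_2$ (Section 7).

### 1.4 Classical facts used

**Positive operators** [14]. The spectral radius of a compact positive operator, if nonzero, is an eigenvalue with a nonnegative eigenfunction (Krein–Rutman). If a bounded kernel is positive a.e., its spectral radius is a positive simple eigenvalue, and the corresponding eigenfunctions of the kernel and of its transpose are positive a.e. (Jentzsch). For bounded nonnegative kernels, $\rho$ is monotone in the kernel and in the domain, and is unchanged by transposition.

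**Fredholm's formulas.** For a bounded continuous kernel put
$$D(\lambda)=\sum_{p\ge0}\frac{(-\lambda)^p}{p!}\int K\binom{x_1\dots x_p}{x_1\dots x_p}d\mu^p,\qquad N_\lambda(t,s)=\sum_{p\ge0}\frac{(-\lambda)^p}{p!}\int K\binom{t\ x_1\dots x_p}{s\ x_1\dots x_p}d\mu^p,$$
where the integrands are the determinants with the indicated rows and columns. By Hadamard's inequality the series converge uniformly for bounded $\lambda$. The zeros of $D$ are the reciprocals of the nonzero eigenvalues, $R_\lambda=N_\lambda/D(\lambda)$, and
$$N_\lambda=D(\lambda)K+\lambda KN_\lambda=D(\lambda)K+\lambda N_\lambda K,\qquad D'(\lambda)=-\int N_\lambda(x,x)\,d\mu. \tag{4}$$
Taking a Schur complement in each determinant shows that $N_\lambda(t,s)/K(t,s)$ is the Fredholm determinant of $K^{t,s}$. Hence
$$N_\lambda(t,s)\ne0\quad\text{if}\quad|\lambda|\,\rho(K^{t,s})<1. \tag{5}$$

**Totally nonnegative subspaces** ([9, Ch. V]; see [12, §1]). Call a subspace $W\subset\mathbb R^n$ totally nonnegative if it has a basis matrix with nonnegative maximal minors. Then every vector of $W$ has at most $\dim W-1$ sign changes, and $SW^\perp$ is also totally nonnegative.

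## 2. Proof of the kernel theorem

In Lemmas 3–5, $X$ need not be compact, and $K>0$ is bounded, continuous and $TP_2$.

**Lemma 3.** *The value $K^{t,s}(x,\xi)$ is zero or has the sign of $(t-x)(s-\xi)$. Its modulus does not decrease when $t$ moves away from $x$ or $s$ moves away from $\xi$.*

*Proof.* We have
$$K^{t,s}(x,\xi)=K(t,\xi)\left[\frac{K(x,\xi)}{K(t,\xi)}-\frac{K(x,s)}{K(t,s)}\right].$$
By $TP_2$, the quotient $K(x,s)/K(t,s)$ is nonincreasing in $s$ if $x\le t$, and nondecreasing if $x\ge t$. The dependence on $t$ follows by transposition. ∎

Fix $s\in X$ and consider bounded solutions of
$$y=\lambda Ky+\gamma K(\cdot,s),\qquad\gamma\in\mathbb R. \tag{6}$$
Evaluating at any $t$ and eliminating $\gamma$ gives
$$y=\lambda K^{t,s}y+\frac{y(t)}{K(t,s)}K(\cdot,s). \tag{7}$$

The next lemma is the key to the anti-maximum principle. We cut $y$ at the source $s$ and keep the side away from the zero.

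**Lemma 4.** *Let $\lambda>0$, and let $y\ge0$ satisfy* (6) *and $y(t)=0$. Take $Y=\{x\in X:x\le s\}$ if $t\ge s$, or $Y=\{x\in X:x\ge s\}$ if $t\le s$. Then $z=y1_Y$ satisfies $z\le\lambda Hz$ for every bounded kernel $H\ge0$ with $H\ge K^{t,s}$ on $Y\times Y$.*

*Proof.* By (7), $y=\lambda K^{t,s}y$. By Lemma 3, $K^{t,s}(x,\xi)\le0$ for $x\in Y$ and $\xi\notin Y$. So for $x\in Y$,
$$y(x)\le\lambda\int_YK^{t,s}(x,\xi)y(\xi)\,d\mu(\xi)\le\lambda Hz(x).$$
Outside $Y$ the inequality is trivial. ∎

**Lemma 5.** *Let $K$ be $TP_3$, let $\lambda<0$, and let $y\ge0$ satisfy* (6). *Then $q=y/K(\cdot,s)$ satisfies*
$$q(x_2)\ge\min\{q(x_1),q(x_3)\}\qquad(x_1<x_2<x_3).$$
*If $y$ vanishes on $\{\xi\in X:\xi<s\}$, then $q$ is nonincreasing. If $y$ vanishes on $\{\xi\in X:\xi>s\}$, then $q$ is nondecreasing.*

*Proof.* We have $q=\text{const}+\lambda(P+Q)$, where
$$P(x)=\int_{\xi<s}\frac{K(x,\xi)}{K(x,s)}y(\xi)\,d\mu(\xi),\qquad Q(x)=\int_{\xi>s}\frac{K(x,\xi)}{K(x,s)}y(\xi)\,d\mu(\xi).$$
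By $TP_2$, $P$ is nonincreasing and $Q$ is nondecreasing. This gives the last two assertions.

Write $P_i=P(x_i)$ and $Q_i=Q(x_i)$. By $TP_3$ and multilinearity, the determinant with rows $(P_i,1,Q_i)$ is nonnegative. That is,
$$(P_1-P_2)(Q_3-Q_2)\ge(Q_2-Q_1)(P_2-P_3).$$
If $q(x_2)<\min\{q(x_1),q(x_3)\}$, then $Q_2-Q_1>P_1-P_2\ge0$ and $P_2-P_3>Q_3-Q_2\ge0$. This contradicts the last inequality. ∎

**Proposition 6.** *In the setting of Theorem 2, $N_\lambda>0$ on $X^2$ for $0\le\lambda<\Lambda_+$. If $K$ is $TP_3$, the same holds for $\Lambda_-<\lambda\le0$.*

*Proof.* We have $N_0=K>0$. If an assertion fails, then by compactness its interval contains some $\lambda\ne0$ with $\min N_\lambda=0$. By (4), the columns $N_\lambda(\cdot,s)$ satisfy (6), and the rows satisfy (6) for the transposed kernel.

Suppose $\lambda>0$, and let a column $y=N_\lambda(\cdot,s)$ have a zero. Lemmas 3 and 4 give $0\le z\le\lambda Hz$ with $H=K^{b,b}$ or $H=K^{a,a}$. Since $\lambda\rho(H)<1$, iteration gives $z=0$. In particular $y(s)=0$. Applying Lemma 4 with $t=s$ to the other side gives $y\equiv0$.

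Thus each column is either identically zero or free of zeros, and the same holds for rows. By (5), $N_\lambda(b,b)\ne0$. So the row $N_\lambda(b,\cdot)$ has no zero, and no column vanishes identically. Hence $N_\lambda>0$, a contradiction.

Suppose $\lambda<0$. Apply Lemma 5 first to the row through $t$, and then to the columns through $a$ and $b$:
$$\frac{N_\lambda(t,s)}{K(t,s)}\ge\min\left\{\frac{N_\lambda(t,a)}{K(t,a)},\frac{N_\lambda(t,b)}{K(t,b)}\right\}\ge\min\left\{\frac{N_\lambda(b,a)}{K(b,a)},\frac{N_\lambda(a,b)}{K(a,b)}\right\}.$$
The right side is positive by (5), again a contradiction. ∎

*Proof of Theorem 2.* Since $0\le K^{c,c}\le K$ for $c=a,b$, we have $\Lambda_1\le\Lambda_+$. By Proposition 6, $N_\lambda\ge0$ on $[0,\Lambda_+]$, and on $[\Lambda_-,0]$ in case (ii). By (4), the nonconstant entire function $D$ is strictly decreasing on these intervals. Since $D(0)=1$ and $D(\Lambda_1)=0$, both sufficiency statements follow.

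For necessity, first note that $R_\lambda\ge K>0$ when $0<\lambda<\Lambda_1$. Now suppose $\theta R_\lambda\ge0$, where $\theta=-\operatorname{sgn}\lambda$. For $\lambda'=\lambda+\theta\kappa$ with small $\kappa>0$, the Neumann series of operators gives
$$\theta R_{\lambda'}=\sum_{j\ge0}\kappa^j(\theta R_\lambda)^{j+1}\ge0.$$
Let $(c,d)$ be a diagonal corner if $\lambda>0$, and an off-diagonal corner if $\lambda<0$. Then $\lambda'K^{c,d}\ge0$.

The zeros of $\lambda'\mapsto N_{\lambda'}(c,d)$ are isolated. So $y=\theta R_{\lambda'}(\cdot,d)$ has $y(c)>0$ for small $\kappa$. By (7), $y>0$ on $X$ and $\lambda'K^{c,d}y\le y$. Therefore $|\lambda'|\rho(K^{c,d})\le1$. Let $\kappa\to0$. ∎

## 3. The Green's function

From now on $d\mu=w\,dx$. The reflection $t\mapsto a+b-t$ preserves the class of problems (2) and exchanges $A$ and $B$. We use it to exchange the endpoints.

Let $\Phi_\lambda(t,s)$ be the transition matrix of the system
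$$y_{j-1}'=r_jy_j\quad(1\le j<n),\qquad y_{n-1}'=(-1)^m\lambda wy_0.$$
By §1.4, $W_a$ has an $n\times m$ basis matrix $U$ with nonnegative maximal minors. Put
$$Z_\lambda=B\Phi_\lambda(b,a)U,\qquad\Delta(\lambda)=\det Z_\lambda,\qquad C_\lambda(t,s)=\Phi_\lambda(t,s)e_{n-1}.$$
The eigenvalues are the zeros of the entire function $\Delta$. The vector of quasi-derivatives of $G_\lambda(\cdot,s)$ is
$$\mathbf G_\lambda(t,s)=(-1)^m\left[1_{t>s}\,C_\lambda(t,s)-\Phi_\lambda(t,a)UZ_\lambda^{-1}BC_\lambda(b,s)\right]. \tag{8}$$

We use the following fact repeatedly.

**(Z)** *For $v\ne0$, the functions $t\mapsto e_0^T\Phi_\lambda(t,a)v$ and $s\mapsto v^TC_\lambda(c,s)$ have finitely many zeros in $[a,b]$.*

Indeed, at an accumulation point of zeros, repeated use of Rolle's theorem would make all components of $\Phi_\lambda(t,a)v$ vanish. The same argument applies to $z(s)=v^T\Phi_\lambda(c,s)$, which satisfies $z_j'=-r_jz_{j-1}$ for $j\geq1$.

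If $u^{[j]}(c)=0$ for all $j<\alpha_c$, put
$$\tau_c(u)=\lim_{t\to c}\frac{u(t)}{|t-c|^{\alpha_c}}.$$
By repeated integration, this is a fixed nonzero multiple of $u^{[\alpha_c]}(c)$. If $(c,d)$ is proper, $\tau_c$ is defined for functions satisfying the conditions relaxed at $d$.

**Lemma 7.** *Let $\lambda$ be real and not an eigenvalue.*

(i) *$G_\lambda\ne0$ a.e., and $\tau_c(G_\lambda(\cdot,s))\ne0$ for all but finitely many $s$.*

(ii) *For $x\in(a,b)$ the limit*
$$p_{d,\lambda}(x)=\lim_{s\to d}\frac{G_\lambda(x,s)}{|s-d|^{n-1-\omega_d}}$$
*exists and is a nonzero multiple of $h_{d,\lambda}$, with factor independent of $\lambda$. It spans the solutions of $Lu=\lambda wu$ under the conditions relaxed at $d$.*

(iii) *If $d$ is clamped, then $p_{d,\lambda}(x)>0$ for $x\in(a,b)$ near $d$.*

*Proof.* (i) If $G_\lambda(\cdot,s)$ vanishes on $(a,s)$, then $C_\lambda(b,s)\in W_b$. If it vanishes on $(s,b)$, then $C_\lambda(a,s)\in W_a$. By (Z), these occur for only finitely many $s$, and every other column has finitely many zeros. This argument does not use sign-regularity.

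By (8), $\tau_a(G_\lambda(\cdot,s))$ is a nonzero multiple of $v^TC_\lambda(b,s)$, where $v^T=e_{\alpha_a}^TUZ_\lambda^{-1}B\ne0$. Apply (Z), and use reflection for $c=b$.

(ii) Take $d=b$. As $s\to b$, the $j$-th component of $C_\lambda(b,s)$ is $(\kappa_j+o(1))(b-s)^{n-1-j}$, with $\kappa_j>0$ independent of $\lambda$. Since $Be_j=0$ for $j>\omega_b$,
$$\frac{BC_\lambda(b,s)}{(b-s)^{n-1-\omega_b}}\to\kappa_{\omega_b}Be_{\omega_b}.$$
So (8) gives $p_{b,\lambda}=(-1)^{m-1}\kappa_{\omega_b}h_{b,\lambda}$. Any solution under the relaxed conditions differs from a multiple of $h_{b,\lambda}$ by a solution of the original homogeneous problem, which is zero.

(iii) If $b$ is clamped, then $\omega_b=m-1$. The quasi-derivatives of $p_{b,\lambda}$ of order below $m-1$ vanish at $b$, and $(-1)^{m-1}p_{b,\lambda}^{[m-1]}(b)>0$. ∎

The next lemma is classical in substance; see Gantmacher–Krein [9] and Karlin [11]. The use of compound systems follows Schwarz [15]. We include a proof under our hypotheses.

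**Lemma 8.** *Problem* (2) *has no negative eigenvalue. If $\Delta(0)\ne0$, then $K=G_0$ is $TP_p$ for every $p$, and $K>0$ on $(a,b)^2$.*

*Proof.* Let $P_I(t)$ be the maximal minor of $\Phi_\lambda(t,a)U$ with row set $I$. Then $P_I'$ is a linear combination of the $P_{I'}$, where $I'$ arises from $I$ by moving one index $j$ to a vacant position $j+1$ modulo $n$. The coefficient is $r_{j+1}$ if $j<n-1$. It is $(-1)^{m-1}(-1)^m\lambda w=-\lambda w$ if $j=n-1$.

For $\lambda<0$ these coefficients are positive, and such moves lead from any $m$-subset to any other. The $P_I(a)$ are nonnegative and not all zero, so all $P_I(b)>0$. The Cauchy–Binet formula gives $\Delta(\lambda)>0$.

Now let $\Delta(0)\ne0$, so that $\Delta(0)>0$. Fix $t_1<\dots<t_p$ and $s_1<\dots<s_p$ in $(a,b)$. Let $u$ solve $Lu=0$ except for jumps $\gamma_j$ of $u^{[n-1]}$ at the points $s_j$. Let $\mathcal M$ be the matrix of the map
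$$(\mathbf u(a),\gamma_1,\dots,\gamma_p)\mapsto(u(t_1),\dots,u(t_p),\mathbf u(b)).$$

Move $x$ from $a$ to $b$, and keep a list consisting of the values $u(t_i)$ already recorded, then $\mathbf u(x)$, then the jumps not yet used. Three operations change this list:

* applying $\Phi_0(x',x)$, with $x'>x$, to the middle block;
* duplicating the entry $u(x)$;
* replacing the adjacent entries $u^{[n-1]}(x)$ and $\gamma_j$ by their sum.

Each has a matrix whose minors are all nonnegative. For the first, note that $\Phi_0(x',x)$ is a limit of products of nonnegative bidiagonal matrices. Hence all minors of $\mathcal M$ are nonnegative, and
$$0\le\det\big[(I_p\oplus B)\,\mathcal M\,(U\oplus I_p)\big]=\Delta(0)\det[K(t_i,s_j)].$$
For the equality, move the last $m$ rows to the top, which gives a factor $(-1)^{mp}$. Then take the Schur complement of $Z_0$ and use (8).

Finally, suppose $K(t,s)=0$ at an interior point. By $TP_2$, $K(t',s)K(t,s')=0$ for all $t'>t$ and $s'>s$. So one of two cases occurs.

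* $K(\cdot,s)$ vanishes near $b$. Then it vanishes on $(s,b)$, so $C_0(a,s)\in W_a$. This vector has $n-1>m-1$ sign changes, contradicting §1.4.
* $K(t,\cdot)$ vanishes near $b$. By (8) and (Z), $e_0^T\Phi_0(t,a)U=0$. So the row $e_0^T\Phi_0(t,a)$, whose entries are positive, lies in the row space of $AS$. Then the row space of $A$ contains a vector with $n-1>k-1$ sign changes, again contradicting §1.4. ∎

## 4. Sufficiency when $0$ is not an eigenvalue

Let $K=G_0$. Then $G_\lambda$ is the resolvent kernel of $K$. By Jentzsch's theorem, $\lambda_1=1/\rho(K)$. This eigenvalue has a nonnegative eigenfunction, and no complex eigenvalue has smaller modulus. Write $p_d=p_{d,0}\ge0$.

### The corner kernels

Let $(c,d)$ be proper. By Lemma 7(ii), $0$ is an eigenvalue of $(c,d)$ exactly when $\tau_c(p_d)=0$. Otherwise the Green's function of $(c,d)$ at $\lambda=0$ is
$$H^{cd}(x,\xi)=K(x,\xi)-\frac{p_d(x)\,\tau_c(K(\cdot,\xi))}{\tau_c(p_d)}=\lim_{t\to c}\lim_{s\to d}K^{t,s}(x,\xi). \tag{9}$$

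If $c$ is not clamped, then $\tau_c(p_c)>0$. To see this, choose interior points $x,\xi$ with $p_c(x)>0$ and $\tau_c(K(\cdot,\xi))>0$. For $t,s$ near $c$, $TP_2$ gives $K(x,s)K(t,\xi)\le K(x,\xi)K(t,s)$. Taking the normalized limits yields
$$0<p_c(x)\,\tau_c(K(\cdot,\xi))\le K(x,\xi)\,\tau_c(p_c).$$

If $c$ is clamped, put $H^{cc}=K$. In either case Lemma 3 gives $0\le H^{cc}\le K$, and
$$K^{t,s}(x,\xi)\le H^{bb}(x,\xi)\ \ (x\le t,\ \xi\le s),\qquad K^{t,s}(x,\xi)\le H^{aa}(x,\xi)\ \ (x\ge t,\ \xi\ge s). \tag{10}$$
By the Krein–Rutman theorem,
$$\lambda_+=1/\max\{\rho(H^{aa}),\rho(H^{bb})\}\ge\lambda_1.$$

If $\lambda_-<0$, then $H^{ab}$ and $H^{ba}$ exist. By (9) and Lemma 3 they are nonpositive, and
$$|K^{t,s}|\le|H^{ab}|\ \ (x\ge t,\ \xi\le s),\qquad |K^{t,s}|\le|H^{ba}|\ \ (x\le t,\ \xi\ge s). \tag{11}$$
In this case $\lambda_-=-1/\max\{\rho(H^{ab}),\rho(H^{ba})\}$.

### The signs

Restrict $K$ and $\mu$ to $X_\delta=[a+\delta,b-\delta]$. By (10) and (11), the constants of Theorem 2 for this restriction satisfy $\Lambda_+\ge\lambda_+$ and $\Lambda_-\le\lambda_-$. The second inequality is trivial if $\lambda_-=0$.

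By Lemma 8 and Proposition 6, the Fredholm minor of the restriction is nonnegative for $\lambda\in[\lambda_-,\lambda_+]$. Letting $\delta\to0$ in its series gives $N_\lambda\ge0$ on $(a,b)^2$ for these $\lambda$.

By (4), $D$ is strictly decreasing on $[\lambda_-,\lambda_+]$, and it vanishes at $\lambda_1$. Since $G_\lambda=N_\lambda/D(\lambda)$,
$$[\lambda_-,\lambda_1)\subset\mathcal P,\qquad(\lambda_1,\lambda_+]\subset\mathcal N. \tag{12}$$

### Part (b) on these intervals

For $0\le\lambda<\lambda_1$ we have $G_\lambda\ge K>0$. For the other values, suppose that $y=|G_\lambda(\cdot,s)|$ vanishes at $t$, with $t,s$ interior. We show that $y\equiv0$, which contradicts the jump at $s$.

If $\lambda<0$, Lemma 5 shows that $y$ vanishes on one side of $t$. By uniqueness for the differential equation, it vanishes on one side of $s$. The monotonicity assertion of Lemma 5 then gives $y\equiv0$.

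If $\lambda_1<\lambda\le\lambda_+$, assume by reflection that $t\ge s$. Lemma 4 and (10) give $z\le\lambda Hz$, where $z=y1_{(a,s]}$ and $H=H^{bb}$. By the argument of Lemma 7(i), $H>0$ a.e. Let $\psi$ be the positive eigenfunction of its transpose. Then
$$0\le\int\psi\,(\lambda Hz-z)\,d\mu=(\lambda\rho(H)-1)\int\psi z\,d\mu\le0.$$
So $z=\lambda Hz$ a.e. Since $z=0$ on $(s,b)$ and $H>0$ a.e., we get $z=0$ a.e. By continuity $y=0$ on $(a,s]$. Repeating the argument with $t=s$ and $H^{aa}$ gives $y\equiv0$.

The assertions about $u$ follow by integration, using Lemma 7(i) at the endpoints.

### Part (c)

Apply Lemma 5 to a row of $G_\lambda$, and let the two outer points tend to $a$ and $b$. For all but finitely many $t$,
$$\frac{G_\lambda(t,s)}{K(t,s)}\ge\min_{d\in\{a,b\}}\frac{p_{d,\lambda}(t)}{p_d(t)}.$$
The difference $p_{b,\lambda}-p_b$ satisfies the original boundary conditions. Hence $p_{b,\lambda}=p_b+\lambda Kp_{b,\lambda}$, with $p_{b,\lambda}\ge0$.

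By $TP_2$, $K(t,\xi)/p_b(t)$ is nonincreasing in $t$. Since $\lambda<0$, the quotient $p_{b,\lambda}/p_b$ is nondecreasing, so it is at least $\tau_a(p_{b,\lambda})/\tau_a(p_b)$. The case $d=a$ is symmetric.

By continuity the resulting lower bound holds for all $t$. Both corner quotients are iterated limits of $G_\lambda/K$, so the bound is the infimum.

## 5. Sufficiency when $0$ is an eigenvalue

Now $\lambda_1=0$. We prove (12), and also that $\lambda_1$ has a nonnegative eigenfunction.

For $0<\epsilon<1$, let $F_c$ be the identity matrix with the block $\alpha_c\le i,j\le\omega_c$ replaced by $(\epsilon^{(i-j)^2})$. This block is empty at a clamped end. All its minors are positive, since up to positive row and column factors they are generalized Vandermonde determinants. Also $F_c\to I$ as $\epsilon\to0$.

Replace $U$ by $U^\epsilon=F_aU$ and $B$ by $B^\epsilon=BF_b$. The new problem is sign-regular. By (3) it has the same indices $\alpha_c,\omega_c$ for small $\epsilon$.

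**The perturbed problem is invertible at $0$.** By (3), the row set of any nonzero maximal minor of $U$ contains every $j>\omega_a$ and no $j<\alpha_a$. The set $I=\{k,\dots,n-1\}$ has the same two properties. So Cauchy–Binet gives $U^\epsilon_I>0$. In the same way $B^\epsilon_J>0$ for $J=\{0,\dots,m-1\}$.

The minor $\Phi_0(b,a)_{J,I}$ is nonzero. Indeed, by Rolle's theorem, $Lu=0$ has no nontrivial solution with zeros of order $k$ at $a$ and $m$ at $b$. Since all terms in the Cauchy–Binet expansion are nonnegative,
$$\Delta^\epsilon(0)\ge B^\epsilon_J\,\Phi_0(b,a)_{J,I}\,U_I^\epsilon>0.$$
Thus Section 4 applies to the perturbed problem.

**Passing to the limit.** We have $\Delta^\epsilon\to\Delta$ locally uniformly, and $\Delta\not\equiv0$ by Lemma 8. Since $\lambda_1^\epsilon$ is a zero of $\Delta^\epsilon$ of least modulus, Hurwitz's theorem gives $\lambda_1^\epsilon\to0$. The nonnegative eigenfunctions, normalized by $|\mathbf u(a)|=1$, converge along a subsequence to a nonnegative eigenfunction for $\lambda_1=0$.

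Because $\alpha_c$ and $\omega_c$ are unchanged, the boundary subspaces of the four corner problems also converge. So a compact set containing no eigenvalue of a corner problem contains none of the perturbed corner problem, for small $\epsilon$. Hence
$$\liminf\lambda_+^\epsilon\ge\lambda_+,\qquad\limsup\lambda_-^\epsilon\le\lambda_-.$$
By (8), $G^\epsilon_\lambda\to G_\lambda$ at every non-eigenvalue. Therefore $G_\lambda\ge0$ on $(\lambda_-,0)$, and $G_\lambda\le0$ at the non-eigenvalues in $(0,\lambda_+)$.

It remains to exclude eigenvalues in $(0,\lambda_+]$. For non-eigenvalues $0<\lambda'<\lambda<\lambda_+$, the resolvent identity gives
$$G_\lambda-G_{\lambda'}=(\lambda-\lambda')G_\lambda G_{\lambda'}\ge0.$$
So $|G_\lambda|\le|G_{\lambda'}|$. A resolvent is unbounded near each eigenvalue, and $\lambda'$ can be arbitrarily small. Hence there is no eigenvalue in $(0,\lambda_+]$. There is no negative eigenvalue either, so continuity at the endpoints gives (12).

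## 6. Necessity

This section applies in both cases. Let $\theta G_\lambda\ge0$ with $\theta=\pm1$, and let $T$ be the operator with kernel $\theta G_\lambda$. This kernel is positive a.e. by Lemma 7(i). Let $\psi$ be the positive eigenfunction of its transpose.

By Sections 4 and 5, $\lambda_1$ has an eigenfunction $\phi\ge0$. It satisfies $\phi=\theta(\lambda_1-\lambda)T\phi$. Pairing with $\psi$ gives
$$\theta(\lambda_1-\lambda)=1/\rho(T)>0. \tag{13}$$

**Claim.** *No proper corner problem has an eigenvalue between $\lambda$ (excluded) and $\lambda_1$ (included).*

Suppose that $u\ne0$ is a real eigenfunction of $(c,d)$ for such a value. By (13) the value is $\lambda+\theta\kappa$, with $0<\kappa\rho(T)\le1$. The function $u-\kappa Tu$ solves $Lv=\lambda wv$ under the conditions relaxed at $d$. By Lemma 7(ii),
$$u-\kappa Tu=\gamma\,\theta p_{d,\lambda}.$$
Here $\theta p_{d,\lambda}$ is nonnegative and nontrivial. Replacing $u$ by $-u$ if necessary, assume $\gamma\ge0$.

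If $\kappa\rho(T)<1$, the Neumann series gives $u\ge0$. If $\kappa\rho(T)=1$, pairing with $\psi$ gives $\gamma=0$. Then $u$ is a multiple of $\phi$, and we may again assume $u\ge0$.

In both cases $u\ge\kappa Tu$. By Lemma 7(i),
$$\tau_c(u)\ge\kappa\int\tau_c(\theta G_\lambda(\cdot,s))\,u(s)\,d\mu(s)>0.$$
This contradicts $u^{[\alpha_c]}(c)=0$ and proves the claim.

If $\theta=1$, then $\lambda<\lambda_1$ by (13). Since $\lambda_-\le\lambda_1$, the claim gives $\lambda_-\le\lambda$.

If $\theta=-1$, then $\lambda>\lambda_1$. By Lemma 7(iii) neither end is clamped, so both diagonal corners are proper. Since $\lambda_+\ge\lambda_1$, the claim gives $\lambda\le\lambda_+$. Thus both inclusions in (12) are equalities.

For (a), we have just seen that a clamped end forces $\mathcal N=\emptyset$. If neither end is clamped and $\lambda_1>0$, the claim with $\lambda=0$ gives $\lambda_+\ne\lambda_1$. Hence $\lambda_+>\lambda_1$. This completes the proof of Theorem 1. ∎

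## 7. Consequences and examples

**Corollary 9.** *Assume $(T_d)$ and $(N_a)$, and let $\sigma_k\ne k-1$ and $\varepsilon_{n-k}\ne n-k-1$. Then $g_M$ has the sign $(-1)^{n-k+1}$ if and only if*
$$\lambda_1<(-1)^{n-k}(\bar M-M)\le\lambda_+.$$
*Here $\lambda_1$ is the least positive eigenvalue of $(-1)^{n-k}T_n[\bar M]$ under* (1). *The number $\lambda_+$ is the smaller of the two such eigenvalues obtained by replacing either $\sigma_k$ or $\varepsilon_{n-k}$ by the least index missing at the same endpoint.*

*This is the interval of* [7, Theorem 8.1]. *It is nonempty. On it, $T_n[M]$ is strongly inverse negative for even $n-k$ and strongly inverse positive for odd $n-k$, meaning that the strict conclusions of Theorem 1(b) hold.*

*Proof.* Put
$$y=u/v_1,\qquad r_j=v_{j+1},\qquad w=1/(v_2\cdots v_n),\qquad\lambda=(-1)^m(\bar M-M).$$
Then $y^{[j]}=T_ju/v_{j+1}$, and
$$T_n[M]u=(-1)^mv_1\cdots v_n\,(Ly-\lambda wy).$$
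By $(T_d)$, $y^{[\sigma_i]}(a)$ is a linear combination of $u^{(\sigma_1)}(a),\dots,u^{(\sigma_i)}(a)$ with nonzero last coefficient. The same holds at $b$. So (1) is equivalent to $y^{[\sigma_i]}(a)=y^{[\varepsilon_i]}(b)=0$.

These conditions are sign-regular, because each boundary matrix has exactly one nonzero maximal minor. The same triangular relations identify the corner problems with the stated ones. Neither end is clamped, and $(N_a)$ gives $\lambda_1>0$. Apply Theorem 1. ∎

**A third-order case left undecided in [7].** Consider $u'''+Mu$ with $u(0)=u''(0)=u'(1)=0$. Let
$$v(x)=-e^{-x}+e^{x/2}\left(\cos\tfrac{\sqrt3x}2+\sqrt3\sin\tfrac{\sqrt3x}2\right).$$
Let $x_1\approx1.850$ and $x_2\approx3.017$ be the first positive zeros of $v'$ and $v$. Then $\lambda_1=x_1^3$, and both diagonal corner problems have first eigenvalue $x_2^3$. So $g_M\ge0$ exactly when $x_1^3<M\le x_2^3$.

**Elastically supported beams.** For $n=4$ and $k=2$, the matrix
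$$\begin{pmatrix}\kappa&0&0&-1\\0&\eta&1&0\end{pmatrix},\qquad\kappa,\eta\ge0,$$
has nonnegative maximal minors. So Theorem 1 covers $(Eu'')''-\lambda wu$, for any positive continuous $E$, with arbitrary translational and rotational springs at each end.

**A resonant beam.** Consider $u''''-\lambda u$ with $u(0)=u''(0)=u''(1)=u'''(1)=0$. Condition $(N_a)$ fails. The diagonal corners are the cantilever and the simply supported beam. At $\lambda=-4\beta^4$, both off-diagonal corners have the characteristic equation $\tan\beta+\tanh\beta=0$. Hence
$$\mathcal P=[-4\beta_1^4,0),\qquad\mathcal N=(0,\beta_2^4],$$
where $\beta_1\approx2.365$ is the first positive root of that equation, and $\beta_2\approx1.875$ is the first positive root of $\cos\beta\cosh\beta=-1$.

**$TP_2$ is not enough in Theorem 2(ii).** With counting measure on $\{1,2,3\}$, the matrix
$$K=\begin{pmatrix}4&2&2\\2&1&2\\2&2&4\end{pmatrix}$$
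is positive and $TP_2$, and $\Lambda_-=-1$. We have $D(\lambda)=(1-2\lambda)(1-7\lambda-2\lambda^2)>0$ on $[-1,0]$. However, $N_\lambda(2,2)=1-4\lambda^2$ is negative for $\lambda<-1/2$. Here positivity is lost first at the centre.
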